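# A convergent series for the Anderson transition on the Bethe lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localization threshold on the Bethe lattice, and the amplitudes of its critical singularities, are fixed by the leading eigenvalue of an integral operator. This eigenvalue has so far been computed numerically, or approximated at large connectivity. We show that the nonzero eigenvalues of the operator are given by the zeros of an explicit determinant. The determinant is a convergent series in the squared hopping, and each coefficient follows from a finite calculation. For box disorder at the band center, the series converges at the critical point and at all stronger disorder, for every branching number $k\ge2$. At large $k$, its $N$-th truncation gives the critical disorder with relative error $O((k\ln^2k)^{-N-1})$. The usual formula $W_c=4k\ln(W_c/2)$ turns out to miss a diverging term $\pi^2k/(12\ln k)$. The determinant formula and the large-$k$ estimate hold for every bounded density of site energies that is analytic and positive near the energy considered.

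## 1. Introduction

How far can the solution of the Anderson model on the Bethe lattice be pushed without a computer? Abou-Chacra, Anderson and Thouless [2] reduced the stability of the insulator to a linear integral operator with leading eigenvalue $\lambda_\beta$. The transition occurs at $\lambda_{1/2}=1$. As reviewed by Prado Bandeira, Vecchiarelli and Tarzia [1], the expansion

$$\lambda_\beta\simeq1-c_1(W-W_c)+c_2(\beta-\tfrac12)^2$$

then governs the localization length, the tail exponent and the correlation volume.

The kernel, however, depends on the solution of a nonlinear distributional equation. The analytic treatment in Sec. 6.2 of Ref. [1] is a large-connectivity approximation. For box disorder of width $W$ and unit hopping it gives

$$W_c\simeq4k\ln(W_c/2).\tag{1}$$

Several works have addressed this estimate. Using the criterion of Aizenman and Warzel [3], Bapst [4] proved its leading order for a class of Lipschitz densities. Aggarwal and Lopatto [5] proved that sharp mobility edges exist at large $k$ for regular unbounded potentials, and located them to the same order. Kravtsov, Altshuler and Ioffe [6] proposed adding $4/W_c$ to the right side of Eq. (1), with an expected accuracy of at least $k^{-1/2}$. Parisi et al. [7] recovered the leading logarithm from the Fourier transform of the kernel. At fixed $k$, accurate values come from discretizing the operator. For $k=2$ this gave $W_c=18.11\pm0.02$ [7] and $W_c\simeq18.17$ [8], whereas Eq. (1) gives $17.23$.

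Here we replace the approximation by an exact expansion. There are three results.

(i) *An exact secular equation.* For all $0<\beta<1$, the nonzero eigenvalues are given by the zeros of a series with an explicit domain of convergence (Theorem 1).

(ii) *Convergence at the transition for every connectivity.* For box disorder at $E=0$, the series converges when $W>2\pi\sqrt k$. We prove that $W_c>5k>2\pi\sqrt k$ for all $k\ge2$ (Theorem 2). The series therefore determines $W_c$, $c_1$ and $c_2$ exactly.

(iii) *The large-connectivity limit to all orders.* Each further term reduces the error by a factor $k\ln^2k$ (Theorem 3). The first two terms give

$$\frac{4k}{W}\left(1-\frac{4(k-1)}{W^2}\right)\ln\frac W2+\frac{\pi^2k^2}{3W^2}=1,\tag{2}$$

whose largest root differs from $W_c$ by $O(1/(k\ln^3k))$.

**The idea in brief.** Resonances give the cavity Green's function heavy tails, so that ordinary perturbation theory diverges. Two facts remove this obstacle.

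- On a half line, the characteristic function of the cavity Green's function is a convergent power series. Its coefficients play the role of the missing moments.
- One step of the cavity recursion contains the inversion $x\mapsto-t^2/x$, which exchanges resonant and strongly detuned sites. It has an exact expansion in which all logarithms of the hopping sit in one $2\times2$ matrix.

We borrow a contour deformation from strong-disorder expansions of the density of states [9–11], and the use of finite-part integrals from classical asymptotic analysis [12]. The lowest-order structure is anticipated by the heuristic closed equation in Sec. 6.2 of Ref. [1], which follows Ref. [2]. Our $\pi^2$ term corresponds to the double integral discarded there.

As in Ref. [1], the threshold is *defined* by the stability criterion. Its relation to the spectral type is the subject of Refs. [3–5] and is not reproved here.

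Section 2 sets up the problem and Sec. 3 solves the real cavity equation. Section 4 constructs the determinant, Sec. 5 applies it to the transition, and Sec. 6 concludes.

## 2. The stability problem

We first fix the operator and our assumptions on the disorder. The lattice has degree $k+1\ge3$ and hopping $t>0$. The site energies $\varepsilon$ are independent, with a bounded density $\gamma$. We assume that $\gamma$ is real analytic near the energy $E$ and that $\gamma(E)>0$. For box disorder we scale the site energies to $[-1,1]$, so that $t=2/W$.

With $v=E-\varepsilon$, the real cavity Green's function obeys

$$g\overset{d}{=}1/X_k,\qquad X_j=v-t^2(g_1+\dots+g_j),\tag{3}$$

where the $g_i$ are independent copies of $g$, independent of $v$. We take the solution obtained by iteration from $g=0$, that is, from deep finite trees. Let $S$ be the density of $X_{k-1}$, and put $s=2\beta-1\in(-1,1)$. The stability operator of Refs. [1,2] is $kT$, with

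$$(T\varphi)(x)=\int S\!\left(x+\frac{t^2}y\right)\left|\frac ty\right|^{1+s}\varphi(y)\,dy=(S*J\varphi)(x),\qquad (J\varphi)(u)=\left|\frac tu\right|^{1-s}\varphi\!\left(-\frac{t^2}u\right).\tag{4}$$

We work in $L^p(\mathbb R)$ with $p=2/(1-s)$, where $J$ is an isometry. Let $I$ be multiplication by the indicator of $[-t,t]$. Then $J=JI+IJ$. Convolution with $S$, preceded or followed by $I$, is compact, as one sees by approximating $S$ in $L^1$ by continuous functions of compact support. Hence $T^2$ is compact.

Lemma 1 will show that $S>0$, so Jentzsch's theorem applies [13, V.5.2 and V.6.6]. It states that a bounded operator with a strictly positive kernel and a compact power has a positive spectral radius, which is an algebraically simple eigenvalue with a positive eigenfunction. For $kT$ this eigenvalue is $\lambda_\beta$. The threshold $t_c$ is the smallest $t$ with $\lambda_{1/2}=1$, and $W_c=2/t_c$ for the box.

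The disorder enters our formulas through

$$\Phi(c,w)=\langle(v+w)^{-c}\rangle,\qquad b(c)=\Phi(c,i0^+),\qquad B=\sup_{n\ge1}|b(n)|^{1/n},$$

where $\operatorname{Re}c>0$, $\operatorname{Im}w>0$ and powers are principal. Deforming the $v$ integral above the origin shows that $B<\infty$. The Taylor series of $\Phi(1,w)$ then converges for $|w|<1/B$. By Stieltjes inversion, the density of $v$ is analytic in the same disc.

We may thus push the contour onto any upper semicircle of radius less than $1/B$. On the new contour, $|v+i\delta|$ is at least that radius for $\delta\ge0$. So for each $\varrho<1/B$, the function $\Phi(c+n,i\delta)$ is holomorphic for $\delta$ in a complex neighborhood of $[0,\infty)$, and there

$$|\Gamma(c+n)\,\Phi(c+n,i\delta)|\le C\,n!\,\varrho^{-n}\qquad(n\ge0),\tag{5}$$

locally uniformly in $c$.

For the box at $E=0$,

$$b(c)=\frac{1-e^{i\pi(1-c)}}{2(1-c)}.\tag{6}$$

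Thus $b(1)=-i\pi/2$ and $|b(n)|\le1$ for $n\ge2$, which gives $B=\pi/2$.

## 3. The cavity distribution

We now solve Eq. (3) by a convergent series. Fix $0<r<1/(2B\sqrt k)$, and let $A$ be the smaller root of

$$1/A+kr^2A=1/B.\tag{7}$$

Then $kr^2A^2<1$ and $A\le2B$.

For a sequence $(a_n)$ with $a_0=1$, define $a^{*j}$ by

$$\sum_\nu a^{*j}_\nu\frac{x^\nu}{\nu!}=\Big(\sum_na_n\frac{x^n}{n!}\Big)^j .$$

If $|a_n|\le A^n$ for all $n$, then $|a_\nu^{*j}|\le(jA)^\nu$. Consider the recursion

$$a_n=\sum_{\nu\ge0}\binom{n+\nu-1}{\nu}\tau^\nu\,a_\nu^{*k}\,b(n+\nu),\qquad n\ge1.\tag{8}$$

It determines the $a_n$ order by order in $\tau$, with coefficients polynomial in $k$.

**Lemma 1.** *These series converge for $|\tau|<r^2$, and $|a_n|\le A^n$. If $t<r$ and $\tau=t^2$, the iterates of Eq. (3) converge in law to a solution with*

$$\langle e^{-iqg}\rangle=\sum_{n\ge0}a_n\frac{(-iq)^n}{n!}\qquad(q\ge0),\tag{9}$$

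*and $S>0$. For box disorder with $W>4k$, Eq. (3) has no other real solution.*

*Proof.* **Convergence.** If $|a_n|\le A^n$ for all $n$, the right side of Eq. (8) is at most $B^n(1-kr^2AB)^{-n}=A^n$ in modulus. The iterates of Eq. (8) started from $(1,0,0,\dots)$ are therefore holomorphic in $\tau$ and obey this bound. Each iteration fixes one more Taylor coefficient, so they converge.

**One cavity step.** Suppose that the $g_i$ satisfy Eq. (9) for some sequence with $|a_n|\le A^n$. Insert the characteristic function of $X_j$, $j\le k$, into

$$\int_0^\infty q^{c-1}e^{iqw}\,dq=e^{i\pi c/2}\,\Gamma(c)\,w^{-c}.\tag{10}$$

For $\delta>j\tau A$ we can integrate term by term, and obtain

$$\Gamma(c)\,\langle(X_j+i\delta)^{-c}\rangle=\sum_{\nu\ge0}\frac{\tau^\nu a_\nu^{*j}}{\nu!}\,\Gamma(c+\nu)\,\Phi(c+\nu,i\delta).\tag{11}$$

Since $j\tau A<1/B$, Eq. (5) makes the right side holomorphic near $\delta\in[0,\infty)$. The identity thus holds for all $\delta>0$.

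Take $j=k$ and integer $c$. It follows that $m(w)=\langle(X_k+w)^{-1}\rangle$ is holomorphic at $0$, with Taylor series $\sum_na'_{n+1}(-w)^n$, where $a'$ is the right side of Eq. (8). For $g'=1/X_k$ and large $y$,

$$\int_0^\infty e^{-yq}\langle e^{-iqg'}\rangle\,dq=\frac1y-\frac i{y^2}\,m(i/y)=\sum_{n\ge0}a_n'\frac{(-i)^n}{y^{n+1}}.$$

By uniqueness of Laplace transforms, $g'$ satisfies Eq. (9) with the sequence $a'$.

Hence the characteristic functions of the iterates converge to the function (9), which is continuous at $0$. Lévy's theorem gives convergence in law. The limit solves Eq. (3) because $X_k$ has a density.

**Positivity.** The density of $v$ is positive almost everywhere on $|v|<1/B$, and that of $X_k$ is analytic on $|x|<1/A$. Suppose the latter vanished identically there. Then $|g|\le A$, so $|X_k-v|\le1/B-1/A$, and $X_k$ would have positive density on that interval. This is a contradiction.

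So $t^2g$ has an almost everywhere positive density outside $[-t^2A,t^2A]$. Since $t^2A<1/B$, the density of $v-t^2g_1$ is positive everywhere. The same follows for $S$.

**Uniqueness for the box.** Let $f,\tilde f$ be the densities of $1/g$ for two solutions. They are bounded, hence in $L^2$. The distribution functions of $t^2g$ differ by

$$\Delta(u)=\pm\int_0^{t^2/u}(f-\tilde f).$$

Hardy's inequality gives $\|\Delta\|_2\le2t\|f-\tilde f\|_2$. For sums of $k$ copies, the difference $\Delta_k$ obeys $\|\Delta_k\|_2\le k\|\Delta\|_2$. After convolution with the box, $f-\tilde f$ is half the difference of two reflected translates of $\Delta_k$. Thus

$$\|f-\tilde f\|_2\le2kt\,\|f-\tilde f\|_2,$$

and $2kt=4k/W<1$. ∎

The nonlinear part of the problem is now solved, and the kernel is encoded in the numbers $a_n$.

## 4. The spectrum of the integral operator

In this section we turn $T$ into an explicit matrix with the same nonzero eigenvalues.

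### 4.1 The determinant

For $n\ge0$ and real $\sigma\in(-1,1)$ and $\tau$, set

$$\Psi_n(\sigma)=\frac1\pi\operatorname{Re}\sum_{\nu\ge0}\frac{\tau^\nu a_\nu^{*(k-1)}}{\nu!}\,e^{i\pi(1+\sigma)/2}\,\Gamma(n+\nu+1+\sigma)\,b(n+\nu+1+\sigma).\tag{12}$$

For complex parameters, $\operatorname{Re}$ means the average of a function and its Schwarz reflection.

Let $\hat S(q)=\langle e^{iqX_{k-1}}\rangle$. By Eqs. (10) and (11), replacing $b(\cdot)$ by $\Phi(\cdot,i\delta)$ in Eq. (12) gives

$$\Psi_n(\sigma;\delta)=\int\frac{dq}{2\pi}\,e^{-\delta|q|}\,\hat S(q)\,(-iq)^n|q|^\sigma .\tag{13}$$

We write $[\![\cdot]\!]$ for the linear rule $[\![(-iq)^n|q|^\sigma]\!]=\Psi_n(\sigma)$.

With $(x)_n$ the rising factorial, define

$$\chi_n(s)=\Gamma(1+s)\cos\frac{\pi s}2\;\frac{n!}{(1-s)_n},\qquad u_n^s(q)=\frac{(-iq)^n}{n!}\begin{pmatrix}1\\[2pt] \frac2s\big(\chi_n(s)|q|^{-s}-1\big)\end{pmatrix}.$$

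The matrix $\mathcal M$ consists of $2\times2$ blocks indexed by $m,n\ge0$:

$$\mathcal M_{mn}=\tau^nQ_{mn}\Omega,\qquad Q_{mn}=[\![\,u_m^{-s}(u_n^s)^{\mathsf T}]\!],\qquad \Omega=\begin{pmatrix}4\sinh(s\ell)/s&e^{-s\ell}\\ e^{s\ell}&0\end{pmatrix}.\tag{14}$$

The singularities at $s=0$ are removable, because each factor $1/s$ multiplies a factor that vanishes there. At $s=0$, the lower entry of the column in $u_n^s$ becomes $2(\psi(n+1)-\ln|q|)$. Here $\psi$ is the digamma function, and powers of $\ln|q|$ act as $\sigma$-derivatives.

We treat $\ell$ and $\tau$ as independent variables and put

$$D(z,\ell,s;\tau)=\det(1-z\mathcal M).$$

**Theorem 1.** *Let $k\ge2$.*

*(a) $D$ is holomorphic for $z,\ell\in\mathbb C$, $|\operatorname{Re}s|<1$ and $|\tau|<1/(4kB^2)$. It has the expansion*

$$D=\sum_{N\ge0}D_N(z,\ell,s)\,\tau^N,\qquad|D_N|\le e^{C|z|\|\Omega\|}(4kB^2)^N,\tag{15}$$

*where $C$ is independent of $k$ and locally uniform in $s$. The coefficient $D_N$ involves only the blocks with $m,n\le N$. It is a polynomial in $z$, $k$ and the entries of $\Omega$.*

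*(b) Let $0<t<1/(2B\sqrt k)$ and $0<\beta<1$. The nonzero eigenvalues of $kT$, with their multiplicities, are the numbers $kt/z$ such that*

$$D\big(z,\ln(1/t),2\beta-1;t^2\big)=0.$$

*The smallest positive zero is simple and gives $\lambda_\beta$.*

*(c) If $\gamma$ is symmetric about $E$, then $\lambda_\beta$ is obtained in the same way from the determinant $D^+$ of the blocks with even $m,n$. Part (a) also holds for $D^+$.*

### 4.2 Convergence

Take $\varrho=0.99/B$ in Eq. (5), and set $R=\varrho-(k-1)r^2A$. Equation (7) gives

$$R\ge0.98\,(1/A+r^2A).$$

Since $A\le2B$ and $rA<1/\sqrt2$, we have $\varrho/R\le2.1$ and $2r/R\le0.97$.

For $|\tau|<r^2$,

$$|\Psi_n|\le C\sum_\nu\frac{(n+\nu)!}{\nu!}\,\frac{((k-1)r^2A)^\nu}{\varrho^{\,n+\nu}}=C\,\frac\varrho R\,\frac{n!}{R^n}.$$

Also $\chi_n(\pm s)=O(n+1)$. Using the maximum principle near $s=0$, we obtain

$$\sum_{m,n}r^{m+n}\|Q_{mn}\|\le C\sum_{m,n}(m+1)(n+1)\binom{m+n}m\Big(\frac rR\Big)^{m+n}\le C\sum_j(j+1)^2\,0.97^{\,j}.\tag{16}$$

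The constants depend on neither $k$ nor $r$.

Let $\mathcal H$ be the space of sequences $\eta_n\in\mathbb C^2$ with $\sum r^{2n}|\eta_n|^2<\infty$. By Eq. (16), $\mathcal M$ is a holomorphic family of trace-class operators on $\mathcal H$, with trace norm at most $C\|\Omega\|$. Hence $|D|\le e^{C|z|\|\Omega\|}$ [14].

The expansion of $D$ in principal minors does not depend on $r$. A minor containing a column of block $n$ is divisible by $\tau^n$. Cauchy's estimate, with $r\uparrow1/(2B\sqrt k)$, now proves part (a).

The same bounds hold for the matrix $\mathcal M(\delta)$ built from $\Psi_n(\sigma;\delta)$. It is holomorphic near $\delta\in[0,\infty)$, and $\mathcal M(0)=\mathcal M$.

### 4.3 An exact expansion of the inversion

For the rest of this section, $t<r$, $\tau=t^2$ and $\ell=\ln(1/t)$. If $f(u)=\sum f_mu^m$ near $0$, define the finite-part integral

$$M_n^s[f]=\int_{|u|>d}f(u)\,u^{-n}|u|^{s-1}du+\sum_{m\equiv n\ (2)}\frac{2f_m\,d^{\,m-n+s}}{m-n+s}.$$

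It is independent of $d$, as long as the series converges absolutely to $f$ on $[-d,d]$. Removing the pole at $s=0$, we set

$$\eta_n^s[f]=\big(f_n,\;M_n^s[f]-2f_n/s\big)^{\mathsf T}.$$

**Lemma 2.** *Let $0<|s|<1$, and let $f,\varphi$ be given on $[-t,t]$ by absolutely convergent power series. Assume that $f(u)|u|^{s-1}$ and $\varphi(u)|u|^{-s-1}$ are integrable on $|u|>t$. Then*

$$\int f\,J\varphi=t\sum_{n\ge0}(-\tau)^n\,\eta_n^s[f]^{\mathsf T}\,\Omega\,\eta_n^{-s}[\varphi].\tag{17}$$

*Proof.* On $|u|>t$, expand $\varphi(-\tau/u)$ and use the definition of $M_n^s$ with $d=t$. This region contributes

$$t^{1-s}\sum_n(-\tau)^n\varphi_nM_n^s[f]-2t\sum_{m\equiv n\ (2)}\frac{(-1)^nf_m\varphi_n\,t^{m+n}}{m-n+s}.$$

On $|u|<t$, substitute $u=-\tau/y$. The result is the same expression with $f\leftrightarrow\varphi$ and $s\to-s$. The two double sums converge absolutely and cancel. Writing the remaining terms with $\eta$ gives Eq. (17). ∎

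The Fourier transform of homogeneous distributions [15] reads

$$M_n^s[e^{-iq\,\cdot}]=\frac{2\Gamma(s)\cos(\pi s/2)}{(1-s)_n}\,(-iq)^n|q|^{-s},\qquad\text{that is,}\qquad\eta_n^s[e^{-iq\,\cdot}]=u_n^s(q).\tag{18}$$

For $n=0$ and $s>0$ the integral is improper. Its truncations are bounded by $C(1+|q|^{-s})$, so Eq. (18) may be used under the exponentially damped Fourier integrals below.

### 4.4 Zeros and eigenvalues

We first prove an identity for a strongly smoothed kernel, and then remove the smoothing by analytic continuation.

Let $S_\delta$ be the convolution of $S$ with a Cauchy density of width $\delta$, and put $T_\delta\varphi=S_\delta*J\varphi$. Let $\mathcal X$ be the space of bounded functions given by a power series on $[-2r,2r]$, with finite norm

$$\|\varphi\|_\infty+\sum_n|\varphi_n|(2r)^n.$$

We call its compactly supported elements *test functions*. For a test function $f$, define the bounded functional on $\mathcal H$

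$$\zeta_f(\eta)=t\sum_n(-\tau)^n\,\eta_n^s[f]^{\mathsf T}\Omega\,\eta_n .$$

**Step 1: $0<s<1$ and $\delta>4r$.** For $\varphi\in\mathcal X$, apply Lemma 2 with $f=S_\delta(x-\cdot)$. By Eq. (18),

$$T_\delta\varphi=t\sum_n\tau^n\,e_n^{\mathsf T}\,\Omega\,\eta_n^{-s}[\varphi],\qquad e_n(x)=\int\frac{dq}{2\pi}\,e^{-iqx-\delta|q|}\,\hat S(q)\,u_n^s(q).$$

The components of $e_n$ have norm $O((n+1)(\delta-2r)^{-n})$ in $\mathcal X$. The functional $\eta_n^{-s}$ has norm $O((2r)^{-n})$. The series therefore converges in $\mathcal X$.

Apply $\eta_m^{-s}$ term by term. Equations (13) and (18) give

$$\eta^{-s}[T_\delta\varphi]=t\,\mathcal M(\delta)\,\eta^{-s}[\varphi].$$

Iterating and using Lemma 2 once more, we find for test functions $f,\varphi$ and all $N\ge0$

$$\int f\,JT_\delta^N\varphi=\zeta_f\big((t\mathcal M(\delta))^N\eta^{-s}[\varphi]\big).\tag{19}$$

**Step 2: continuation.** The Cauchy density is an $L^1$-valued analytic function of $\delta>0$, and $S_\delta\to S$ in $L^1$ as $\delta\to0$. So both sides of Eq. (19) are analytic for $\delta>0$ and continuous at $0$. The identity holds at $\delta=0$.

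The left side is an integral of $\prod_i|t/y_i|^s$ against a measure independent of $s$. It converges absolutely for every $|s|<1$, so it is analytic in $s$. The right side is analytic as well. Hence Eq. (19) holds for all $s\in(-1,1)$.

**Step 3: density.** Test functions are dense in $L^p$, and the functionals $\int fJ(\cdot)$ separate its points. To prove the analogous statements in $\mathcal H$, suppose that $(x_n,y_n)$ is square summable and that

$$\sum_nr^n(x_n,y_n)\cdot\eta_n^{\pm s}[\varphi]=0$$

for every test function $\varphi$. Taking $\varphi$ supported outside $[-2r,2r]$ gives $\sum y_n(r/u)^n=0$ for $|u|>2r$, so $y=0$. Taking truncated monomials then gives $x=0$.

Thus the vectors $\eta^{-s}[\varphi]$ are dense in $\mathcal H$. Since $\det\Omega=-1$, the same argument shows that the $\zeta_f$ separate its points.

**Step 4: resolvents.** Summing Eq. (19) gives, for large $|\mu|$,

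$$\int f\,J(\mu-T)^{-1}\varphi=\zeta_f\big((\mu-t\mathcal M)^{-1}\eta^{-s}[\varphi]\big).$$

Both sides are meromorphic for $\mu\ne0$, because $T^2$ and $\mathcal M$ are compact. The residue at $\mu_0\ne0$ is a bilinear form in $(f,\varphi)$. By Step 3, its rank equals the rank of the spectral projection of $T$ at $\mu_0$, and also that of $t\mathcal M$. Together with Jentzsch's theorem, this proves part (b).

In the symmetric case $S$ is even, so $\Psi_n=0$ for odd $n$. The argument applies unchanged to even functions and even indices. The leading eigenfunction is even, since it is positive and unique up to a factor. This proves part (c). ∎

We have thus reduced the eigenvalue problem to a convergent series. It remains to check that the transition lies where the series converges.

## 5. The localization transition

### 5.1 Box disorder at every connectivity

For the box at $E=0$, Theorem 1 applies when $W>2\pi\sqrt k$. This always includes the critical point.

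**Theorem 2.** *For box disorder at $E=0$ and every $k\ge2$, one has $5k<W_c<\infty$. The threshold $W_c$ is the largest root of*

$$\sum_{N\ge0}D_N^+\Big(\frac{2k}W,\ln\frac W2,0\Big)\Big(\frac4{W^2}\Big)^N=0.\tag{20}$$

*For all $W\ge5k$, the series is dominated by a geometric series of ratio $4\pi^2k/W^2<0.79$.*

*Proof.* By Theorem 1, $\lambda_{1/2}$ is continuous for $W\ge5k$. By Eq. (16), it is at most $Ckt(1+\ell)$, which vanishes as $W\to\infty$. It suffices to show that $\lambda_{1/2}>1$ at $W=5k$, that is, at $t=2/(5k)$.

Let $\Sigma=t^2(g_1+\dots+g_{k-1})$, which is symmetric. The density of $1/g$ is at most $1/2$, so $\mathbb P(|t^2g|>y)\le t^2/y$. Truncation and Chebyshev's inequality give

$$\mathbb P(|\Sigma|>y)\le(k-1)\big\langle\min(1,t^4g^2/y^2)\big\rangle\le2(k-1)t^2/y.$$

Thus $\mathbb P(|\Sigma|>y)\le\kappa/y$. For $k=2$ the single-term bound gives $\kappa=1/25$, and for $k\ge3$ we may take $\kappa=16/225$.

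Take $\varphi(x)=\min(1,d/|x|)$ with $d=0.3$, and put $u_0=t^2/d$. At $s=0$,

$$T\varphi(x)=t\,\langle w(x+\Sigma)\rangle,\qquad w(y)=\frac12\int_{y-1}^{y+1}\frac{du}{\max(|u|,u_0)}.$$

The function $w$ is even, decreasing for $y\ge0$, and concave on $[0,1+u_0]$.

Set $y=\max(|x|,d)+d$. By symmetry of $\Sigma$,

$$\mathbb P(|x+\Sigma|>y)\le\frac\kappa2\left(\frac1{y-|x|}+\frac1{y+|x|}\right)\le\frac{2\kappa}{3d}.$$

Therefore

$$\frac{T\varphi(x)}{\varphi(x)}\ge t\left(1-\frac{20\kappa}9\right)\frac{(y-d)\,w(y)}d .$$

For $y\ge1+u_0$ we have $w(y)=\operatorname{artanh}(1/y)$, so

$$(y-d)\,w(y)\ge\Big(1-\frac{0.3}y\Big)\Big(1+\frac1{3y^2}\Big)\ge1-\frac{0.3}y+\frac{0.7}{3y^2}>0.9.$$

On $[2d,1+u_0]$, the function $(y-d)w(y)$ is concave, so its minimum is at an endpoint. Since $w(2d)=1+\ln(3k^2/2)$, positivity of $T$ gives

$$\lambda_{1/2}\ge\frac25\left(1-\frac{20\kappa}9\right)\min\left\{3,\ 1+\ln\frac{3k^2}2\right\}.$$

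The right side exceeds $1.01$, both for $k=2$ and for $k\ge3$. ∎

The critical amplitudes follow by implicit differentiation, because the zero is simple. Transposing Eq. (14) shows that $D^+$ is even in $s$. Evaluating at the critical point,

$$c_1=\frac{(z\partial_z-\partial_\ell+2\tau\partial_\tau)D^+}{W_c\,z\partial_zD^+},\qquad c_2=\frac{2\,\partial_s^2D^+}{z\partial_zD^+}.\tag{21}$$

### 5.2 The first coefficients

Put $\theta=\chi_0(s)\chi_0(-s)=\frac{\pi s}2\cot\frac{\pi s}2$. For any admissible disorder, Eq. (14) gives

$$\det(1-zQ_{00}\Omega)=1-\frac{2z}s\Big[e^{s\ell}\chi_0(s)\Psi_0(-s)-e^{-s\ell}\chi_0(-s)\Psi_0(s)\Big]-\frac{4\theta z^2}{s^2}\Big[\Psi_0(s)\Psi_0(-s)-\Psi_0(0)^2\Big].\tag{22}$$

For the box at $E=0$, Eqs. (6) and (8) give

$$a_1=-\tfrac{i\pi}2(1-k\tau)+O(\tau^2),\qquad a_2=-1+O(\tau).$$

Write $\alpha=(k-1)\tau(1-k\tau)$ and $h=(k-1)[1+(k-2)\pi^2/4]$. Equation (12) becomes

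$$\Psi_0(\sigma)=\frac{\Gamma(\sigma)}\pi\sin\frac{\pi\sigma}2-\frac\alpha2\,\Gamma(1+\sigma)\cos\frac{\pi\sigma}2-\frac{h\tau^2}{2\pi}\,\Gamma(2+\sigma)\sin\frac{\pi\sigma}2+O(\tau^3).$$

To first order in $\tau$, only the block $Q_{00}$ contributes to $D^+$. To that order $\chi_0(\mp s)\Psi_0(\pm s)=(1-\alpha\theta)/2$, and so

$$D^+=1-2z\,\big[1-(k-1)\tau\theta\big]\frac{\sinh s\ell}s-z^2\,\frac{1-\theta}{s^2}+O(\tau^2).\tag{23}$$

At $s=0$ and $z=kt$, this is Eq. (2). The large-connectivity eigenvalue of Ref. [1] results from keeping only $1-2z\sinh(s\ell)/s$. As a check, at $s=\pm1$ the displayed terms of Eq. (23) vanish exactly at $z=t$, in agreement with $\lambda_0=\lambda_1=k$.

We compute the next order at $s=0$. For $n=2,4$ and $\tau=0$, one has $\Psi_n(\sigma)=\pi^{-1}\Gamma(n+\sigma)\sin(\pi\sigma/2)$. To the required accuracy,

$$Q_{00}=\begin{pmatrix}\frac{1-\alpha}2&\frac{h\tau^2}2\\[2pt] \frac{h\tau^2}2&\frac{\pi^2}6(1+\alpha)-2h\tau^2\end{pmatrix},\quad Q_{02}=Q_{20}=\begin{pmatrix}0&-\frac12\\[2pt]-\frac12&\frac12\end{pmatrix},\quad Q_{22}=\begin{pmatrix}0&-\frac32\\[2pt]-\frac32&2\end{pmatrix}.$$

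The Schur complement formula involves the two traces

$$\operatorname{tr}(Q_{22}\Omega)=-3,\qquad\operatorname{tr}\big[Q_{20}\Omega\operatorname{adj}(1-zQ_{00}\Omega)\,Q_{02}\Omega\big]=\tfrac12+\tfrac z4(2\ell-1).$$

The first coefficients of Eq. (20) are therefore

$$\begin{aligned}D_0^+&=1-2\ell z-\tfrac{\pi^2}{12}z^2,\qquad D_1^+=2(k-1)\ell z,\\ D_2^+&=3zD_0^+-z\big[2k(k-1)\ell+h\big]+z^2\big[\tfrac{\pi^2}{12}(k-1)^2+h-\tfrac12\big]-\tfrac14z^3(2\ell-1).\end{aligned}\tag{24}$$

Table 1 lists the roots of the truncated equations. They are hand evaluations of Eq. (24) and carry no certified error bars.

| | Eq. (1) | $N=0$ | $N=1$ | $N=2$ |
|---|---|---|---|---|
| $k=2$ | 17.23 | 18.51 | 18.159 | 18.168 |
| $k=3$ | 34.00 | 35.28 | 34.952 | 34.956 |

*Table 1. Successive approximations to $W_c$ for box disorder at $E=0$.*

For $k=2$, the values approach the numerical result $18.17$ of Ref. [8]. Equations (21) and (23) give $c_1\simeq0.0308$ and $c_2\simeq3.06$. The first matches the value quoted in Ref. [1]. The second is 4% below the quoted $3.18$. Since $\tau^2\approx1.5\times10^{-4}$, we expect the series value to be the more accurate, but we have not proved this.

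### 5.3 The large connectivity limit

We return to a general density and a fixed energy $E$. Let $F(\sigma)=e^{-\psi(1)\sigma}\Psi_0(\sigma)$ at $\tau=0$, so that $F(0)=\gamma(E)$. At $s=0$, Eq. (22) gives

$$D_0=1-4\gamma(E)Lz-4\gamma(E)^2Vz^2,\qquad L=\ell-(\ln F)'(0),\quad V=(\ln F)''(0).\tag{25}$$

Table 2 gives these constants for the standard distributions.

| Disorder | $\pi\Psi_0(\sigma)$ at $\tau=0$ | $L-\ell$ | $V$ |
|---|---|---|---|
| Box, $-1<E<1$ | $\frac12\Gamma(\sigma)\sin\frac{\pi\sigma}2\sum_\pm(1\pm E)^{-\sigma}$ | $\frac12\ln(1-E^2)$ | $\frac{\pi^2}{12}+\operatorname{artanh}^2E$ |
| Standard Gaussian, $E=0$ | $2^{(\sigma-1)/2}\,\Gamma(\frac{1+\sigma}2)$ | $\frac12(\ln2+\psi(1))$ | $\frac{\pi^2}8$ |
| Standard Cauchy, $E=0$ | $\Gamma(1+\sigma)$ | $0$ | $\frac{\pi^2}6$ |

*Table 2. The constants in Eq. (25).*

**Theorem 3.** *Fix $N\ge0$, and let $t^{[N]}$ be the smallest positive root of*

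$$\sum_{n\le N}D_n\big(kt,\ln(1/t),0\big)\,t^{2n}=0 .$$

*As $k\to\infty$,*

$$t_c=t^{[N]}\Big[1+O\big((k\ln^2k)^{-N-1}\big)\Big].\tag{26}$$

*In the symmetric case $D^+$ may replace $D$. In particular, for the box at $E=0$, the largest root $W_*$ of Eq. (1) satisfies*

$$W_c-W_*=\frac{\pi^2}{12}\,\frac k{\ln k}\,(1+o(1)).\tag{27}$$

*Proof.* Put $x=4\gamma(E)kt\ell$, which increases with $t$ for $t<1/e$. Restrict to $t<1/e$ and $x\le2$. On this range,

$$\ell\ge\ln k-O(1),\qquad z=kt=O(1/\ell),\qquad k\tau=O(\epsilon_k),\quad\epsilon_k=\frac1{k\ln^2k}.$$

For large $k$, Theorem 1 applies throughout.

The exponent in Eq. (15) stays bounded for complex $z',\ell'$ with $|z'|\le2z$ and $|\ell'-\ell|\le1$. By Cauchy's estimates, the remainder after order $N$ and its derivative in $\ln t$ are both $O(\epsilon_k^{N+1})$.

By Eq. (25), the full series and its truncation are each equal to $1-x+O(1/\ln k)$. Their derivatives in $\ln t$ are $-x+O(1/\ln k)$. Each thus has exactly one root in the range, located at $x=1+o(1)$, where the slope is $-1+o(1)$. The two roots differ by $O(\epsilon_k^{N+1})$ in $\ln t$.

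Since $\lambda_{1/2}$ is continuous and vanishes as $t\to0$, the first root of the full series is $t_c$. This proves Eq. (26).

For the box, the $N=0$ equation reads

$$W-4k\ln(W/2)=\frac{\pi^2k^2}{3W}.$$

By Eq. (26), its root is within $O(1/\ln k)$ of $W_c$. For $W\sim4k\ln k$, the left side has derivative $1+o(1)$. Equation (27) follows. ∎

The relative error of Eq. (1) is thus asymptotic to $\pi^2/(48\ln^2k)$. The modification proposed in Ref. [6] shifts the root by only $o(1)$. It therefore has the same relative error, which decays more slowly than the anticipated $k^{-1/2}$.

## 6. Conclusions and perspectives

### 6.1 Summary

We have expressed the spectrum of the stability operator through one explicit determinant.

- The expansion of the determinant converges for $t<1/(2B\sqrt k)$, for every $0<\beta<1$.
- For box disorder at the band center, this range contains all $W\ge W_c$ at every connectivity. Equations (20) and (21) are exact formulas for $W_c$, $c_1$ and $c_2$.
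- At large connectivity, the lowest term already contains all orders in $1/\ln k$. For the box it gives $W_c$ up to an absolute error that tends to zero, while the error of the standard formula diverges.

### 6.2 Perspectives

We have not evaluated the constant in Eq. (15). Doing so would turn Table 1 into certified intervals and settle the value of $c_2$ at $k=2$.

The expansion also needs the hopping to be small compared with the distance from $E$ to the singularities of $\gamma$. It does not reach the edges of the box or the mobility edge at weak disorder, and these regimes require a different starting point.

Finally, Sec. 4 uses only local analytic information about the kernel. It may therefore extend to trees with fluctuating degrees or with short loops.

## References

[1] D. Prado Bandeira, A. Vecchiarelli and M. Tarzia, *Anderson localization on the Bethe lattice*, arXiv:2606.24671 (2026).

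[2] R. Abou-Chacra, P. W. Anderson and D. J. Thouless, *A selfconsistent theory of localization*, J. Phys. C **6**, 1734 (1973).

[3] M. Aizenman and S. Warzel, *Resonant delocalization for random Schrödinger operators on tree graphs*, J. Eur. Math. Soc. **15**, 1167 (2013).

[4] V. Bapst, *The large connectivity limit of the Anderson model on tree graphs*, J. Math. Phys. **55**, 092101 (2014).

[5] A. Aggarwal and P. Lopatto, *Mobility edge for the Anderson model on the Bethe lattice*, arXiv:2503.08949 (2025).

[6] V. E. Kravtsov, B. L. Altshuler and L. B. Ioffe, *Non-ergodic delocalized phase in Anderson model on Bethe lattice and regular graph*, Ann. Phys. **389**, 148 (2018).

[7] G. Parisi, S. Pascazio, F. Pietracaprina, V. Ros and A. Scardicchio, *Anderson transition on the Bethe lattice: an approach with real energies*, J. Phys. A **53**, 014003 (2020).

[8] K. S. Tikhonov and A. D. Mirlin, *Critical behavior at the localization transition on random regular graphs*, Phys. Rev. B **99**, 214202 (2019).

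[9] F. Constantinescu, J. Fröhlich and T. Spencer, *Analyticity of the density of states and replica method for random Schrödinger operators on a lattice*, J. Stat. Phys. **34**, 571 (1984).

[10] M. Kaminaga, M. Krishna and S. Nakamura, *A note on the analyticity of density of states*, arXiv:1205.0077 (2012).

[11] M. Kaminaga, *Strong-disorder expansion of the root-averaged density of states for the Anderson model on the Bethe lattice*, arXiv:2605.00478 (2026).

[12] R. Wong, *Asymptotic Approximations of Integrals* (Academic Press, 1989).

[13] H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, 1974).

[14] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Ch. 3.

[15] I. M. Gel'fand and G. E. Shilov, *Generalized Functions*, Vol. 1 (Academic Press, 1964).
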